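\documentclass[a4paper,aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\emph{Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}
\begin{document}
\title{Critical velocity of a traveling refugium for strongly interacting age groups in rodents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast a bounded habitat can move and still carry a steady population of adult and subadult mice, when the subadults avoid the adults with strength $\kappa$. For the two interactions proposed by Kuperman and Kenkre, we derive the dependence of the critical velocity on $\kappa$ and on the habitat length $L$ when both are large. If subadults drift down the adult gradient, it is of order $\min(\sqrt\kappa,L)$. If adults enhance subadult diffusion, we obtain its exact leading term, which in a wide habitat is $\sqrt{\mu M_y^0\kappa/\ln\kappa}$. Here $\mu$ is the maturation rate and $M_y^0$ the equilibrium subadult density. These populations persist at velocities at which the empty habitat is linearly stable.
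\end{abstract}
\maketitle

\section{Introduction}

The rodents that carry the Hantavirus outlast harsh periods in favorable patches, or refugia \cite{AK}, and the seasons displace these patches. Kuperman and Kenkre \cite{KK} asked how territorial pressure of adults on subadults affects the ability of the population to follow. For two forms of the interaction they found numerically that the critical velocity of the refugium rises with the interaction strength $\kappa$. They fitted the rise by saturating exponentials and noted that it is much larger for one form than for the other. To our knowledge no law for this rise has been derived.

The standard theory of moving habitats obtains the critical velocity by linearizing about the empty state \cite{PL,BDNZ}. Linearization also gives the speed of structured Fisher systems \cite{Gir}, and of sufficiently damped chemotactic populations in shifting environments \cite{SX,Vo}. It cannot explain the rise, because $\kappa$ drops out of the linearized equations.

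The closest nonlinear results concern a single class of individuals. Nonlinear diffusion can let a large population persist in a fixed patch that a small one cannot invade \cite{CC}. On a homogeneous line, a diffusivity that grows linearly with density gives an explicit front speed, of the order of the square root of the interaction strength (see \cite{SRJ} and references therein). For repulsion by a chemical in instantaneous equilibrium, Griette, Henderson and Turanova \cite{GHT} proved lower bounds of the same order and partially matching upper bounds; see also \cite{AHS}.

Here we treat the full two-class model in a bounded moving refugium. For one interaction we prove upper and lower bounds of the same order. For the other we find the exact leading term, including the crossover from growth to saturation. That term departs from the square-root law by a logarithm, which accounts, at strong interaction, for the difference between the two forms.

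\section{The model}

The adult and subadult densities of Ref.~\cite{KK} obey
\begin{align*}
\partial_tM_a&=D_a\partial_x^2M_a+\mu M_y-\delta M_a-M_a(M_a+M_y)/K,\\
\partial_tM_y&=D_y\partial_x^2M_y+\beta M_a-\mu M_y-M_y(M_a+M_y)/K+\kappa\,\partial_x\mathcal T .
\end{align*}
We call $\mathcal T=M_y\partial_xM_a$ the \emph{drift interaction} and $\mathcal T=M_a\partial_xM_y$ the \emph{diffusive interaction}. We fix $D_a,D_y,\mu>0$ and $\beta>\delta\ge0$, as well as the units of length and time. The refugium is $vt-L<x<vt$, with $v\ge0$. Its exterior, where Ref.~\cite{KK} takes $K$ nearly zero, is here lethal: both densities vanish at the edges.

Let $s=vt-x$ be the distance from the leading edge, and put
\[
a=\kappa M_a,\qquad y=\kappa M_y,\qquad k=\kappa K,\qquad m=(a+y)/k .
\]
A \emph{profile} is a classical solution, positive on $(0,L)$ and zero at both ends, of
\begin{align}
va'&=D_aa''+f,& f&=\mu y-(\delta+m)a,\label{a}\\
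vy'&=(D_yy'+T)'+g,& g&=\beta a-(\mu+m)y,\label{y}
\end{align}
with $T=ya'$ or $T=ay'$. The \emph{critical velocity} $v_c$ is the supremum of the velocities that admit a profile.

The growth rate $r>0$ at low density solves $(r+\delta)(r+\mu)=\beta\mu$. The homogeneous equilibrium has $m=r$ and $y=y_0=\kappa M_y^0$, where
\[
M_y^0=K\,\frac{r(r+\delta)}{r+\delta+\mu}.
\]
We write
\[
D=\max(D_a,D_y),\qquad v_0=2\sqrt{rD},\qquad R=\min(L,\sqrt k).
\]
The letters $C,c$ denote positive constants that depend only on the fixed parameters, unless stated otherwise.

\section{Static refugium}

We begin with a flux balance that holds for every $v$. Let $p=1+r/\mu$ and $N=pa+y$. Then $m\le N/k$ and $pf+g=(r-m)N$, so
\begin{equation}
Q=pD_aa'+D_yy'+T-vN\quad\text{satisfies}\quad Q'=-(r-m)N,\qquad Q(0)\ge0\ge Q(L).\label{Q}
\end{equation}
Moreover
\begin{equation}
Z'=(Q+vN)/d,\label{Z}
\end{equation}
where
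\begin{align*}
d&=pD_a+y,& Z&=a+D_y\ln[1+y/(pD_a)]&&\text{(drift)},\\
d&=D_y+a,& Z&=y+pD_a\ln(1+a/D_y)&&\text{(diffusive)}.
\end{align*}
In both cases $0\le Z\le CN$ and $d\le C(1+N)$.

\begin{lemma}\label{leak}
There is a constant $C_1$ such that, if $m\le r/2$ and $N\le H$ on $[0,S]$ and $Q(S)\ge0$, then $S^2\le C_1(1+H)$.
\end{lemma}
\pf On $[0,S)$, $Q$ is decreasing and positive, so $Z$ increases. With $q=Q(S/2)>0$, Eq.~(\ref{Z}) gives $Z(S/2)\ge cqS/(1+H)$. Equation (\ref{Q}) gives $q\ge\frac r2\int_{S/2}^SN\ge cSZ(S/2)$. The two inequalities imply the claim.\epf

When $v=0$, the reflection $s\mapsto L-s$ reverses the sign of $Q$, so we may assume $Q(L/2)\ge0$. Either $\max N>rk/2$, or the lemma applies with $S=L/2$. Hence, for some $c_1>0$ and all large $R$,
\begin{equation}
\max N\ge c_1R^2\quad\text{for every static profile.}\label{static}
\end{equation}

We shall also need an auxiliary static problem, in which the adults are in local equilibrium. Let $U(y)$ be the nonnegative root of $f(U,y)=0$, which increases with $y$, and let $\Gamma(y)=g(U(y),y)$. Then
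\[
\Gamma(y)/y=\beta\mu/(\delta+m)-\mu-m,\qquad m=(U(y)+y)/k,
\]
is decreasing and vanishes at $y_0$. For $0<h<y_0$, the solution of
\begin{equation}
(U(y)y')'+\Gamma(y)=0,\qquad y(0)=h,\quad y'(0)=0,\label{body}
\end{equation}
decreases to zero over the distance
\begin{equation}
\Lambda(h)=\int_0^hU(y)\Big[2\int_y^hU(z)\Gamma(z)\,dz\Big]^{-1/2}dy .\label{Lam}
\end{equation}
In the variable $P=\int_0^yU$ the equation reads $P''+P\gamma(P)=0$, with $\gamma=(\Gamma/y)/(P/y)$ strictly decreasing from $\infty$ to $0$. Thus
\[
\Lambda(h)=\int_0^1\Big[2\int_t^1\tau\,\gamma(P(h)\tau)\,d\tau\Big]^{-1/2}dt
\]
increases strictly from $0$. It diverges at the equilibrium, where we set $\Lambda(y_0)=\infty$. There is therefore a unique $Y_*\in(0,y_0)$ with
\begin{equation}
\Lambda(Y_*)=L.\label{Ystar}
\end{equation}

A subscript $\theta$ will mean that $1/k$ is replaced by $\theta$. We allow $\theta=0$ if $\delta>0$; then $y_0=\infty$ and
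\begin{equation}
\Lambda_0(h)=\mathrm B(\tfrac23,\tfrac12)\sqrt{h/[6(\beta-\delta)]},\label{L0}
\end{equation}
with $\mathrm B$ the beta function. Below the equilibrium, $\Lambda_\theta(h)$ is continuous in $(\theta,h)$ for $\delta+\theta>0$, and $\Lambda(S^2h)=S\Lambda_{S^2/k}(h)$.

\section{Traveling refugium}

Our main results are the following.

\begin{theorem}[drift interaction]\label{T1}
There is $c>0$ such that, for large $R$, a profile exists for every $v\in[0,cR]$, and
\[
c\,\min\big(L,\sqrt{\kappa K}\big)\le v_c\le\min\Big(\beta L,\sqrt{v_0^2+\mu r\kappa K}\Big).
\]
The upper bound on the velocity of a profile holds for all $\kappa$ and $L$.
\end{theorem}

\begin{theorem}[diffusive interaction]\label{T2}
Let $R\to\infty$. If $\delta=0$, assume also that $L^2/k$ stays bounded away from zero. Then
\begin{equation}
v_c/v_*\to1,\qquad v_*=\sqrt{\mu Y_*/\ln R^2}.\label{law}
\end{equation}
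For each $\epsilon\in(0,1)$ and large $R$, a profile exists for every $v\in[0,(1-\epsilon)v_*]$.
\end{theorem}

In both existence ranges there are at least two profiles whenever $v>v_0$.

By the scaling of $\Lambda$, $Y_*$ is of order $R^2$ under the hypotheses of Theorem \ref{T2}. The two ends of the law (\ref{law}) are
\begin{align}
v_c&\sim\sqrt{\frac{\mu\,\kappa M_y^0}{\ln(\kappa K)}}&&(1\ll\kappa K\ll L^2),\label{wide}\\
v_c&\sim\frac{L}{\mathrm B(\frac23,\frac12)}\sqrt{\frac{3\mu(\beta-\delta)}{\ln L}}&&(1\ll L^2\ll\kappa K,\ \delta>0).\label{narrow}
\end{align}
The rest of this section contains the arguments common to the two interactions.

\emph{A ceiling independent of $\kappa$.} For a nonnegative classical solution of the time-dependent model, integration by parts in the moving frame gives
\[
\frac{d}{dt}\int_0^L\big[(L-s+\epsilon)a+(L+2\epsilon)y\big]ds\le-\big[v-\beta(L+2\epsilon)\big]\int_0^La\,ds-\mu\epsilon\int_0^Ly\,ds .
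\]
If $v>\beta L$, we take $\epsilon>0$ small and conclude that every such solution dies out exponentially. In particular $v_c\le\beta L$.

\emph{Weighted averages.} For $\lambda>0$, let $\langle u\rangle=\int_0^Lue^{-\lambda s}ds$ and $\omega=v\lambda-D\lambda^2$. Since $T$ vanishes at both ends, Eqs.~(\ref{a}) and (\ref{y}) give
\begin{equation}
(\omega+\delta)\langle a\rangle\le\mu\langle y\rangle,\qquad
(\omega+\mu)\langle y\rangle\le\beta\langle a\rangle+\lambda\langle T\rangle-\langle y^2\rangle/k .\label{avg}
\end{equation}
If the last two terms are absent or have a nonpositive sum, it follows that $\omega\le r$. For the linearized model, the choice $\lambda=v/(2D)$ shows in the same way that the empty state is stable when $v>v_0$, whatever $\kappa$ is.

\begin{lemma}\label{ric}
If $m\le r$ on $(0,L)$, then
\[
-\frac{C}{1+v}-\frac1{L-s}\le\frac{a'}a\le C(1+v)+\frac1s .
\]
\end{lemma}
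\pf By Eq.~(\ref{a}), $q=a'/a$ obeys $q'\le-(q-q_+)(q-q_-)$. Here $q_\pm$ are the roots of $D_aq^2-vq-\delta-r$, and $-C/(1+v)\le q_-<0<q_+\le C(1+v)$. If $q-q_+>1/s$ at some $s$, comparison with $z'=-z^2$ makes $q$ blow up in $(0,s)$. If $q_--q>1/(L-s)$, it blows up in $(s,L)$. Both are impossible because $a>0$.\epf

The next lemma reduces existence to the exclusion of profiles of one particular size.

\begin{lemma}\label{deg}
Let $L$ be large, and let $\Phi(a,y,v)$ be a continuous functional with $\Phi(0,0,v)=0$. Suppose that every static profile has $\Phi>1$ and that no profile with $v\le V$ has $\Phi=1$. Then each $v\in[0,V]$ admits a profile with $\Phi>1$. If also $v>v_0$, it admits another with $\Phi<1$.
\end{lemma}
\pf For fixed $k,L$ and bounded $v$, profiles are bounded in $C^1$. Indeed, $f\ge0$ at the maximum of $a$, so $a\le\mu k$. The flux $J=D_yy'+T-vy$ has $J'=-g$ and $J(0)\ge0\ge J(L)$. Hence $\int g\ge0$, which bounds $\int y^2$, then $\int|f|$ and $\int|g|$, and then $J$. Equation (\ref{a}) now bounds $a'$. Gronwall's inequality, applied to the definition of $J$, bounds $y$ and $y'$.

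On the cone of nonnegative $C^1$ pairs that vanish at the ends, define $F_v(a,y)=(\tilde a,\tilde y)$ by solving in turn
\[
-D_a\tilde a''+v\tilde a'+(\delta+m)\tilde a=\mu y,\qquad
-(D_y\tilde y'+\tilde T)'+v\tilde y'+(\mu+m)\tilde y=\beta a,
\]
with $\tilde T=\tilde y\tilde a'$ or $\tilde a\tilde y'$ and zero boundary values. The adjoints of both linear operators obey the maximum principle, so $F_v$ preserves the cone. It is continuous, and it is compact because the same estimates bound its images in $C^2$. Its nonzero fixed points are the profiles.

We use the fixed point index in a cone (Ref.~\cite{Am}, Sec.~11 and Lemma 13.1). It is additive and homotopy invariant. If $F_v'(0)$ has no eigenvector in the cone with eigenvalue $1$, the origin has index $0$ when there is one with a larger eigenvalue, and index $1$ otherwise.

An eigenvector in the cone with eigenvalue at least $1$ satisfies the linear part of (\ref{avg}). So the origin has index $1$ for $v>v_0$. As there are no profiles for $v>\beta L$, the total index in a large ball is $1$ for all $v$.

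At $v=0$ there is an eigenvector proportional to $\sin(\pi s/L)$, and its squared eigenvalue is
\[
\beta\mu\big/\big[(\delta+D_a\pi^2/L^2)(\mu+D_y\pi^2/L^2)\big]>1 .
\]
Testing against the sine shows that every eigenvector in the cone has this eigenvalue. The part of the ball where $\Phi<1$ therefore has index $0$ at $v=0$, and by homotopy for all $v\le V$. Additivity gives both conclusions.\epf

\section{Drift interaction}

We prove Theorem \ref{T1}, starting with the upper bound. Multiply $va'-D_aa''\le\mu y$ by $a'_+e^{-\lambda s}$, where $a'_+=\max(a',0)$, and integrate. Since $a'_+(L)=0$,
\[
(v-\lambda D_a/2)\langle a_+'^{\,2}\rangle\le\mu\langle ya'_+\rangle .
\]
Take $\lambda=v/(\mu k+2D)$, so that $v-\lambda D_a/2\ge\lambda\mu k$. The Cauchy--Schwarz inequality gives $\lambda\langle ya'\rangle\le\langle y^2\rangle/k$. Thus $\omega\le r$ by (\ref{avg}), that is,
\[
v^2\le r\,\frac{(\mu k+2D)^2}{\mu k+D}\le r(\mu k+4D).
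\]

For the lower bound we choose $\epsilon$ small, then $\eta$ small compared with $\epsilon$, and set $\rho=(1+v)/\epsilon$. The constants $C,c$ do not depend on $\epsilon$ or $\eta$. We claim that
\begin{equation}
\text{if }\rho\le\eta R,\text{ no profile has }\max N=\rho^2 .\label{gap}
\end{equation}
Given this and (\ref{static}), Lemma \ref{deg} with $\Phi=\max N/\rho^2$ and $V=\epsilon\eta R-1$ completes the proof.

Suppose that such a profile exists. Then $m\le\eta^2\le r/2$, so $Q$ decreases and has a unique zero $s_*$. Lemma \ref{leak} gives $s_*\le C\rho\le L/8$, and Eq.~(\ref{Q}) then gives $Q\le C\rho^3$.

\emph{Step 1: $A=\max a$ is at least $c\rho^2$.} This is clear unless $\max y\ge\rho^2/2$. In that case consider a maximum of $y$. There $(pD_a+y)a'=Q+vN$, so $a'\le C\rho$. Equation (\ref{y}) gives $a''\ge-g/y\ge-2\beta$. Equation (\ref{a}) then yields
\[
\mu\rho^2/2\le C\epsilon\rho^2+2\beta D_a+CA,
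\]
which suffices because $\rho\ge1/\epsilon$.

\emph{Step 2: an energy inequality.} Let $\chi(a)=\mu-(a+D_y)/k$, which lies in $[\mu/2,\mu]$, and
\[
E=D_y\chi(a)\,y+\int_0^a\big[pD_a\chi(z)+\delta z+z^2/k\big]dz-\tfrac12D_aa'^2 .
\]
We have $ca-\frac12D_aa'^2\le E\le C(N+N^2)$. Differentiating and using Eq.~(\ref{a}) for $a''$, we find
\[
E'+va'^2-\chi Q=v\chi N .
\]
For $s\ge s_*$ put $n(s)=\int_{s_*}^sN$, so that $-Q\ge rn/2$. Take $s_*\le s_1\le s_2$ and let $\Delta=n(s_2)-n(s_1)$. Since $0\le n'\le\rho^2$, we have $\int_{s_1}^{s_2}n\ge\Delta^2/(2\rho^2)$. The right side of the identity integrates to at most $\mu v\Delta$, and Young's inequality gives
\begin{equation}
E(s_2)+v\int_{s_1}^{s_2}a'^2+c\int_{s_1}^{s_2}n\le E(s_1)+Cv^2\rho^2 .\label{en}
\end{equation}
Choose $s_1=s_*$ and, by the mean value theorem, $s_2\in[L-1,L]$ with $|a'(s_2)|\le\rho^2$. Then $\int_{s_*}^{L-1}n\le C\rho^4$. As $n$ increases,
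\begin{equation}
n(L/2)\le C\rho^4/L\le C\eta\rho^3 .\label{mass}
\end{equation}

\emph{Step 3: a point $s_A$ with $a(s_A)=A$ lies beyond $L/4$.} Otherwise let $\bar s=\max(s_A,s_*)\le L/4$. Since $Z$ increases on $[0,s_*]$,
\[
a(\bar s)\ge A-D_y\ln[1+\rho^2/(pD_a)]\ge c\rho^2 .
\]
By Lemma \ref{ric}, $a\ge c\rho^2$ on $[\bar s,\bar s+1+v]$, with a smaller $c$. Hence $n(L/2)\ge c\epsilon\rho^3$, contrary to (\ref{mass}).

\emph{Step 4: the contradiction.} By (\ref{mass}), there is $s_1\in[L/8,L/4]$ with $N(s_1)\le C\eta^2\rho^2$. Inequality (\ref{en}) with $s_2=s_A$ gives
\[
c\rho^2+v\int_{s_1}^{s_A}a'^2+c\Delta^2/\rho^2\le C\rho^2\big[(\eta/\epsilon)^2(1+v)^2+v^2\big].
\]
As $\eta/\epsilon$ is small, the first term forces $v\ge c$. The right side is then at most $Cv^2\rho^2$, so $\Delta$ and $\int a'^2$ are both at most $Cv\rho^2$. Consequently
\[
c\rho^3\le A^{3/2}-a(s_1)^{3/2}=\tfrac32\int_{s_1}^{s_A}\sqrt a\,a'\le\tfrac32\Big(\Delta\int_{s_1}^{s_A}a'^2\Big)^{1/2}\le C\epsilon\rho^3 .
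\]
This is false for small $\epsilon$, which proves (\ref{gap}) and Theorem \ref{T1}.

\section{Diffusive interaction}

A heuristic picture guides the proof of Theorem \ref{T2}. In a thin layer at the head of the population, adults accumulate by maturation, $va'\approx\mu y$, and subadults just keep pace, $(D_y+a)y'\approx vy$. Hence $\mu y\approx v^2\ln(1+a/D_y)$. Behind this layer the population follows Eq.~(\ref{body}), and it fits in the refugium only if its height is at most $Y_*$. We now prove that these two requirements determine $v_c$.

Write $Y=\max y$, and call a point with $y>0$, $y'=0$, $y''\le0$ a \emph{crest}. At a crest $g\ge0$, so $a\ge\mu y/\beta$ and $y<\beta k$; in particular $g$ increases with $a$ there. At the maximum of $a$ we have $f\ge0$, so $\max a\le U(Y)$. It follows that $\Gamma(Y)\ge0$, and hence
\begin{equation}
Y\le y_0,\qquad \max a\le U(Y),\qquad m\le r .\label{box}
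\end{equation}
Thus $Q$ is nonincreasing and Lemma \ref{ric} applies.

\subsection{The head}

\begin{lemma}\label{head}
For a profile with $v>0$, the number $X=\mu Y/v^2$ satisfies $v^2\le8\beta D(1+3X)e^X$.
\end{lemma}
\pf The maximum of $a'$ is attained in $[0,L)$, and $a''\le0$ there. So $a'\le\mu Y/v=vX$ everywhere. Let $B=v^2/(8\beta)$ and $\lambda=4\beta/v$, so that $v\lambda-B\lambda^2=2\beta$. We may assume $B>D(1+3X)$. With $\mathcal A=\int_0^sa$ and $\mathcal Y=\int_0^sy$, integration of Eqs.~(\ref{a}) and (\ref{y}) gives
\begin{equation}
v\mathcal A'-D_a\mathcal A''\le\mu\mathcal Y,\qquad
v\mathcal Y'-(D_y+a)\mathcal Y''\le\beta\mathcal A-\mu\mathcal Y .\label{int}
\end{equation}
Let $s_2$ be the first point where $D_y+a=B$, or $L$ if there is none.

The function $\psi=e^{-\lambda s}\max(\beta\mathcal A,\mu\mathcal Y)$ has no local maximum in $(0,s_2)$. At such a point, the entry $W$ that realizes the maximum would have $W'=\lambda W$ and $W''\le\lambda^2W$. Its inequality in (\ref{int}) would then give $2\beta W\le\beta W$ or $2\beta W\le0$. As $\psi(0)=0$, $\psi$ is nondecreasing on $[0,s_2]$. It decreases near $L$, so $s_2<L$.

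At a point of $(0,s_2)$ with $\beta\mathcal A>\mu\mathcal Y$, this monotonicity gives $a\ge\lambda\mathcal A$. The first inequality in (\ref{int}) then gives $va-D_aa'\le va/4$, and so $a<2D_aX$. Let $s_1$ be the last point before $s_2$ with $a=2D_aX$. On $[s_1,s_2]$ we therefore have $\beta\mathcal A\le\mu\mathcal Y$, and hence $(D_y+a)y'\ge vy$.

The function $b=D_y+a+D_aX-D_aa'/v$ satisfies $b\ge D_y+a$ and $vb'=f\le\mu y$. Thus $\mu y'\ge v^2b'/b$ on $[s_1,s_2]$. Also $b(s_2)\ge B$, and $b(s_1)\le D(1+3X)$ because $a'(s_1)\ge0$. Integration gives $X\ge\ln\{B/[D(1+3X)]\}$.\epf

\subsection{The body}

Consider a sequence of profiles and of lengths $S\to\infty$ such that
\begin{equation}
v/S\to0,\qquad S^2/k\to\theta,\qquad\delta+\theta>0,\qquad Y=O(S^2).\label{seq}
\end{equation}
From here on, constants may depend on the sequence and on auxiliary fixed numbers, and we pass to subsequences freely. Put $\sigma=s/S$, $\hat a=a/S^2$ and $\hat y=y/S^2$. These densities are bounded by (\ref{box}), and
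\begin{equation}
e_1\hat a_\sigma-e_2\hat a_{\sigma\sigma}=\hat f,\qquad
e_1\hat y_\sigma=\big[(e_3+\hat a)\hat y_\sigma\big]_\sigma+\hat g .\label{sc}
\end{equation}
Here $e_1=v/S$, $e_2=D_a/S^2$ and $e_3=D_y/S^2$ tend to zero, and $\hat f,\hat g$ are $f,g$ with $1/k$ replaced by $S^2/k$.

\emph{Local equilibrium.} If $\hat y\le h$ on a fixed interval, then $\hat a\le U_\theta(h)+o(1)$ uniformly away from its ends. To see this at $\sigma_0$, maximize $\hat a-C(\sigma-\sigma_0)^2$, with $C$ large enough for the maximum to be interior. There (\ref{sc}) gives $\hat f\ge-o(1)$, which implies the bound. The bound extends up to an end that is an edge of the refugium, where $\hat a=0$. Minimizing $\hat a+C(\sigma-\sigma_0)^2$ shows likewise that $\hat y\ge h$ implies $\hat a\ge U_\theta(h)-o(1)$ away from the ends.

\begin{lemma}\label{len}
Under (\ref{seq}), if $s_1$ is a crest and $y(s_1)/S^2\to h>0$, then $(L-s_1)/S\to\Lambda_\theta(h)$.
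\end{lemma}
\pf Measure $\sigma$ from the crest. Fix $0<h'\le h/2$, and let $s_2$ be the first point after $s_1$ with $\hat y=h'$. Choose $\alpha>0$ with $\alpha<\mu h/(2\beta)$ and $(D_a+\delta+r)\alpha<\mu h'$. On $[s_1,s_2]$ we have $\hat f>D_a\alpha$ wherever $\hat a\le\alpha$. The maximum principle for Eq.~(\ref{a}) therefore gives
\[
\hat a\ge\alpha\,(1-e^{s-s_2})\qquad(s_1\le s\le s_2).
\]
Integration of (\ref{sc}) from the crest gives
\begin{equation}
(e_3+\hat a)\hat y_\sigma=o(1)-\int_0^\sigma\hat g .\label{flux}
\end{equation}
On bounded ranges of $\sigma$, it follows that $\hat y$ is uniformly Lipschitz up to $s=s_2-1$. Over the remaining unit of length it changes by only $O(S^{-1}\ln S)$.

Thus $\hat y$ has a locally uniform limit, and $\hat a-U_\theta(\hat y)\to0$ in the interior by local equilibrium. By (\ref{flux}), the limit is the unique solution of (\ref{body}) with parameter $\theta$. Moreover $(s_2-s_1)/S$ tends to the distance at which this solution reaches $h'$. If $h$ is the equilibrium, that distance is infinite and we are done. Otherwise it tends to $\Lambda_\theta(h)$ as $h'\to0$, and it remains to bound $L-s_2$.

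At the crest $Q\le p(D_aa'-va)$. The derivative of $D_aa'-va$ is $-f=O(S^2)$, and its mean over $[s_1,s_1+1]$ is at most $CS^2$. So $Q(s_1)\le CS^2$. While the limit descends from $h$ to $h/2$ it has $m<r$. By (\ref{Q}), $Q\le-cS^3$ on $[s_2,L]$, with $c$ independent of $h'$.

Equation (\ref{Z}) now gives $Z'\le-cS$ there. Since $Z(s_2)=(h'+o(1))S^2$ and $Z(L)=0$, we get $\limsup(L-s_2)/S\le Ch'$. Let $h'\to0$.\epf

\subsection{No profiles above $v_*$}

Suppose that, along a sequence as in Theorem \ref{T2}, there are profiles with $v\ge(1+\epsilon)v_*$. Since $\ln v_*^2\sim\ln R^2$, Lemma \ref{head} gives $X\ge(1-o(1))\ln R^2$. Hence eventually $Y\ge(1+\epsilon)Y_*$.

The choice $S=\sqrt Y$ satisfies (\ref{seq}). Indeed $v^2/S^2=\mu/X\to0$ and $S^2/k\le r$; if $\delta=0$, then also $S^2\ge cR^2\ge ck$. Lemma \ref{len}, applied at the maximum of $y$, gives $\liminf L/S\ge\Lambda_\theta(1)$. But
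\[
\frac LS=\frac{\Lambda(Y_*)}S\le\Lambda_{S^2/k}\Big(\frac1{1+\epsilon}\Big)\to\Lambda_\theta\Big(\frac1{1+\epsilon}\Big)<\Lambda_\theta(1),
\]
a contradiction.

\subsection{Profiles below $v_*$}

It is enough to consider sequences along which
\[
R^2/k\to\theta,\qquad L/R\to\ell\in[1,\infty],\qquad Y_*/R^2\to h_*\in(0,\infty).
\]
Then $\delta+\theta>0$ and $\Lambda_\theta(h_*)=\ell$. Put $h_1=(1-\epsilon/2)h_*$ and choose $\eta\in(0,\frac12)$ with
\begin{equation}
\eta+\Lambda_\theta(h_1)<\ell .\label{eta}
\end{equation}
Next choose $0<\zeta<\epsilon h_*/2$ so small that
\[
H=pU_\theta(\zeta)+\zeta<\min\big(r/2,\;c_1,\;\eta^2/(4C_1)\big).
\]
We verify the hypotheses of Lemma \ref{deg}, for large $R$, with
\[
\Phi=\max_{[0,\eta R]}y\big/(\zeta R^2),\qquad V=(1-\epsilon)v_*=o(R).
\]

Take any sequence of profiles with $v\le V$ and $\Phi\le1$. First, $Y=O(R^2)$. Otherwise $Y\le rk$ would force $R^2/k\to0$, hence $\delta>0$ and $L=R=o(\sqrt Y)$, contrary to Lemma \ref{len} with $S=\sqrt Y$. So (\ref{seq}) holds with $S=R$.

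Local equilibrium gives $N\le(H+o(1))R^2$ on $[0,\eta R/2]$. By Lemma \ref{leak}, $Q(\eta R/2)<0$. Therefore
\begin{equation}
Z(\eta R/2)\le(\zeta+o(1))R^2,\qquad Q<0\ \text{ and }\ Z'\le pv+\frac{vy}{D_y+a}\ \text{ on }[\eta R/2,L].\label{Zb}
\end{equation}
If $v=0$, this gives $y\le(\zeta+o(1))R^2$ everywhere. Then $\max N<c_1R^2$ by (\ref{box}), contrary to (\ref{static}). Thus static profiles have $\Phi>1$.

Now suppose $\Phi=1$. Take $s_0\le\eta R$ with $y(s_0)=\zeta R^2$, and let $s_1=\inf\{s\ge s_0:y'(s)<0\}$. Then $s_1$ is a crest and $y\ge\zeta R^2$ on $[s_0,s_1]$. By Lemma \ref{len}, $L-s_1\ge cR$.

With $w=\ln(D_y+a)$, Eq.~(\ref{a}) implies
\[
\frac{\mu y}{D_y+a}\le vw'-D_aw''+\delta+r .
\]
Lemma \ref{ric} gives $|w'|\le C(1+v)$ on $[1,L-1]$, and $\max w-\min w\le\ln R^2+O(1)$. Integrating (\ref{Zb}) and using $y\le Z$, we obtain
\begin{equation}
y(s)\le\zeta R^2+\frac{v^2}{\mu}\ln R^2+o(R^2)\le h_1R^2\qquad\text{for }s\le\min(s_1,R).\label{low}
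\end{equation}

We claim that $s_1\le(\eta+o(1))R$. If not, $\zeta\le\hat y\le h_1$ on a fixed interval of $\sigma$ to the right of $\eta$ and before the crest. On its middle third, local equilibrium gives $r-m\ge c$. Then (\ref{Q}) and (\ref{Zb}) give $Q(s_1)\le-cR^3$. This is impossible, since by Lemma \ref{ric}
\[
Q(s_1)=pD_aa'-vN\ge-C(1+v)R^2 .
\]

By (\ref{low}), the crest therefore has height at most $h_1R^2$. Lemma \ref{len} gives $\ell\le\eta+\Lambda_\theta(h_1)$, contrary to (\ref{eta}). So no profile with $v\le V$ has $\Phi=1$, and Lemma \ref{deg} completes the proof of Theorem \ref{T2}.

\section{Conclusions}

The three numerical observations of Ref.~\cite{KK} on the critical velocity now have quantitative counterparts for strong interaction and a long refugium. The rise with $\kappa$ is of order $\sqrt\kappa$ for the drift interaction and follows Eq.~(\ref{wide}) for the diffusive one. The saturation is an effect of finite size: it sets in when $\kappa K$ is of order $L^2$, at a level that grows without bound with $L$. The drift interaction gives the larger critical velocity, by a factor of order $\sqrt{\ln R}$ in the range of Theorem \ref{T2}.

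The gain belongs to established populations. Above $v_0$ the empty refugium is linearly stable for every $\kappa$, yet at least two profiles exist up to much higher velocities. For the diffusive interaction, the leading term of the critical velocity does not involve $D_a$ or $D_y$ at all.

Some questions remain open. Apart from the ceiling $\beta L$, our upper bounds concern steady profiles, and we have not studied the stability of the profiles. We have not determined the exact constant for the drift interaction. For $\delta=0$, Theorem \ref{T2} covers the growth and the crossover but not the regime $\kappa K\gg L^2$.

\end{document}
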